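\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Local rigidity of Ricci shrinkers]{Local rigidity of four-dimensional gradient shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g,f)$ be a connected $4$-dimensional solution of $\Ric+\nabla^2f=\lambda g$, $\lambda>0$, which is not assumed to be complete. We prove that if its scalar curvature is constant, then it is Einstein or locally isometric to one of the solitons $\R^4$, $\Sp^2\times\R^2$, $\Sp^3\times\R$. This removes completeness from the theorem of Cheng and Zhou. The rigidity is even infinitesimal: if the differential of the scalar curvature vanishes to a certain universal finite order at one point, then at that point the metric is Einstein or has the curvature tensor of one of these three models. The local theorem holds in every dimension $n\geq4$, with the models $\R^n$, $\Sp^{n-2}\times\R^2$, $\Sp^{n-1}\times\R$, when the level sets of $f$ have zero Weyl tensor. The proof uses a maximum principle on the space of formal power series solutions.
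\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{gradient shrinking Ricci soliton} is a connected Riemannian manifold $(M^n,g)$, \emph{not necessarily complete}, together with a smooth function $f$ and a constant $\lambda>0$ such that
\begin{equation}\label{soliton}
\Ric+\nabla^2f=\lambda g.
\end{equation}
Such solitons model the singularities of the Ricci flow. We write $S$ for the scalar curvature.

The simplest examples are the products $N^k\times\R^{n-k}$, where $\Ric_N=\lambda g_N$ and $f=\frac\lambda2|y|^2$ on the Euclidean factor. These products and their quotients are the \emph{rigid} solitons of Petersen and Wylie \cite{PW1}. They have $S=k\lambda$. The converse was proposed by H.-D. Cao (see \cite{CZ}).

\medskip
\noindent\textbf{Conjecture.} Every complete gradient shrinking Ricci soliton of constant scalar curvature is rigid.
\medskip

For complete solitons, Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FR} showed that $S/\lambda$ must be an integer different from $1$, and they settled the case $S=(n-1)\lambda$. In dimension four only $S=2\lambda$ was then left, and Cheng and Zhou \cite{CZ} proved that this value forces a finite quotient of $\Sp^2\times\R^2$. Other proofs of their theorem are given in \cite{OQW,WW1}. Wang and Wu \cite{WW2} extended it to complete $n$-dimensional solitons with $S=(n-2)\lambda$ on which the level sets of $f$ have zero Weyl tensor. More recently the conjecture has been established in dimension five \cite{LOQW,Ho}, for K\"ahler solitons \cite{HLOWZ}, when the minimum set of $f$ is totally geodesic \cite{LLOQWZ}, and for $S\leq3\lambda$ \cite{Ho}.

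The four-dimensional proofs are global. The integrality of $S/\lambda$ is read off from the dimension of the minimum set of $f$, and the case $S=2\lambda$ is treated by integration and by controlling the geometry at infinity. A small piece of a soliton need not contain a critical point of $f$, and none of these tools applies to it. We show that the classification holds for such a piece all the same.

\begin{theorem}\label{thm-local}
Let $(M,g,f)$ be a $4$-dimensional gradient shrinking Ricci soliton, not necessarily complete, with constant scalar curvature. Then $S\in\{0,2\lambda,3\lambda,4\lambda\}$. If $S=4\lambda$, then $\Ric=\lambda g$. In the other three cases every point has a neighborhood isometric to an open subset of $\R^4$, $\Sp^2\times\R^2$ or $\Sp^3\times\R$ respectively, on which $f=\frac\lambda2|y|^2$ up to a constant.
\end{theorem}

Here and below the spheres are scaled so that $\Ric=\lambda g$. The restrictions to dimension four and to gradient solitons are both needed; see Remark \ref{rem-sharp}.

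Theorem \ref{thm-local} applies to the regular part of any singular soliton, whatever its singularities are. For instance, the tangent flows of four-dimensional Ricci flows are orbifold solitons \cite{Ba}, and for orbifolds we obtain the following statement, which contains the theorem of \cite{CZ}.

\begin{cor}\label{cor-orb}
A complete $4$-dimensional orbifold gradient shrinking Ricci soliton with constant scalar curvature is either Einstein or the quotient of $\R^4$, $\Sp^2\times\R^2$ or $\Sp^3\times\R$ by a finite group.
\end{cor}

In fact the rigidity is already visible in finitely many derivatives at a single point.

\begin{theorem}\label{thm-point}
For every integer $l\geq1$ there is an integer $N=N(l)$ with the following property. Let $(M,g,f)$ be any $4$-dimensional gradient shrinking Ricci soliton, and let $p\in M$ satisfy $\nabla^jS(p)=0$ for $1\leq j\leq N$. Then $S(p)\in\{0,2\lambda,3\lambda,4\lambda\}$, and one of the following holds:
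\begin{itemize}
\item[(i)] $\Ric(p)=\lambda g$, and $\nabla^j\Ric(p)=0$ for $1\leq j\leq l$;
\item[(ii)] $\Rm(p)$ is the curvature tensor of $\R^4$, $\Sp^2\times\R^2$ or $\Sp^3\times\R$, and $\nabla^j\Rm(p)=0$ for $1\leq j\leq l$.
\end{itemize}
\end{theorem}

We use the dimension only through the fact that a three-dimensional level set has no Weyl tensor. Accordingly, Theorem \ref{thm-local} is the case $n=4$ of the next result. It removes both completeness and the assumption $S=(n-2)\lambda$ from \cite[Theorem 1.1]{WW2}.

\begin{theorem}\label{thm-n}
Let $(M^n,g,f)$, $n\geq4$, be a gradient shrinking Ricci soliton, not necessarily complete, with constant scalar curvature. Suppose that the level hypersurfaces of $f$ have zero Weyl tensor wherever $\nabla f\neq0$. Then either $\Ric=\lambda g$, or $S=k\lambda$ with $k\in\{0,n-2,n-1\}$ and $M$ is locally isometric to $\R^n$, $\Sp^{n-2}\times\R^2$ or $\Sp^{n-1}\times\R$ respectively, with $f=\frac\lambda2|y|^2$ up to a constant.
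\end{theorem}

Let us describe the proof. Following Cheng and Zhou, we study $\tr(\Ric^3)$ by means of the Gauss equation of the level sets. After adding a suitable constant we get a function $G\geq0$, which vanishes only when $\Ric$ has the eigenvalues of a model and which satisfies a first order identity along $\nabla f$ (Proposition \ref{prop-id}). For $n=4$ and $S=2\lambda$ this identity is implicit in the computations of \cite{CZ}, and first order arguments on compact level sets are used in \cite{WW1,Ho}. The identity shows that an integral curve of $\nabla f$ starting at a point where $G>0$ cannot reach large values of $|\nabla f|$. On an incomplete soliton this is no contradiction, because the curve may leave the manifold.

We therefore replace the manifold by the set of all formal power series solutions of the equations. The constancy of $S$ bounds every derivative of the curvature at a point in terms of $|\nabla f|$ at that point alone (Lemma \ref{lem-bounds}). Hence, among the formal solutions with $G\geq c>0$, there is one for which $|\nabla f|$ is largest. A transfer principle from real differential algebra (Lemma \ref{lem-transfer}) then lets us move the base point a little in the direction of $\nabla f$, although the series is not known to converge. This contradicts maximality.

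Local classifications of four-dimensional solitons were previously obtained under tensorial hypotheses; Kim \cite{Kim} treated the case of harmonic Weyl tensor. Theorem \ref{thm-local}, in which a single scalar equation is imposed, is closer in spirit to Bryant's conjecture on pieces of minimal hypersurfaces of $\Sp^4$ with constant scalar curvature, recently proved by Qian and Tao \cite{QT}.

\begin{remark}
We do not settle Cao's conjecture in higher dimensions. The sign $\lambda>0$ is used in an essential way, and we do not know whether Theorem \ref{thm-local} has an analogue for incomplete expanding solitons. Our proof gives no explicit value for $N(l)$.
\end{remark}

\section{Gradient shrinking Ricci solitons}

\subsection{Notations and basic formulas}\label{sec-basic}
We rescale the metric so that $\lambda=1$:
\begin{equation}\label{soliton-1}
\Ric+\nabla^2f=g.
\end{equation}
In an orthonormal frame, $R_{ijij}$ is a sectional curvature and $R_{ik}=\sum_jR_{ijkj}$. Symmetric $2$-tensors are identified with endomorphisms. If $A$ is such a tensor and $\mathcal R$ is a tensor of curvature type, we put
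\[
(A\wedge A)_{ijkl}=A_{ik}A_{jl}-A_{il}A_{jk},\qquad \mathcal R(A,A)=\mathcal R_{ijkl}A_{ik}A_{jl}.
\]
Let $\Delta_f=\Delta-\nabla_{\nabla f}$. Differentiation of \eqref{soliton-1} gives the standard local identities (see \cite{PW2})
\begin{align}
R_{ijkl}f_l&=\nabla_jR_{ik}-\nabla_iR_{jk},\label{codazzi}\\
\nabla S&=2\Ric(\nabla f),\label{gradS}\\
\Delta_fR_{ik}&=2R_{ik}-2R_{ijkl}R_{jl}.\label{lapRic}
\end{align}
Suppose that $S$ is constant. Then \eqref{gradS} and the trace of \eqref{lapRic} become
\begin{equation}\label{const}
\Ric(\nabla f)=0,\qquad |\Ric|^2=S.
\end{equation}
Applying $\Delta_f$ to the second equation, we get
\begin{equation}\label{bochner}
\tfrac12|\nabla\Ric|^2=\Rm(\Ric,\Ric)-S.
\end{equation}

\subsection{Level sets of the potential function}\label{sec-level}
Let $S$ be constant, and work on the set where $\nabla f\neq0$. Put
\[
d=n-1,\qquad \mu=d-S,\qquad r=|\nabla f|,\qquad \nu=\frac{\nabla f}{r},
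\]
\[
\bar g=g-\nu\otimes\nu,\qquad Q=\Ric-\Ric^2,\qquad D=\nabla_{\nabla f}\Ric.
\]
By \eqref{const}, $\Ric$ is an endomorphism of the $d$-dimensional space $\nu^\perp$ with $\tr\,\Ric=\tr(\Ric^2)=S$. Hence $S^2\leq dS$, that is, $0\leq S\leq d$. Moreover,
\begin{equation}\label{traces}
\tr\,Q=0,\qquad \tr\,D=0,\qquad \langle D,\Ric\rangle=0.
\end{equation}
From \eqref{soliton-1} and \eqref{const} we obtain
\begin{equation}\label{h}
\nabla r=\nu,\qquad h:=\nabla\nu=\frac{\bar g-\Ric}{r}.
\end{equation}
The tensor $h$ is the second fundamental form of the level sets $\Sigma$ of $f$. It satisfies $\tr\,h=\mu/r$ and $h\,\Ric=\Ric\,h=Q/r$. Differentiating $\Ric(\nu)=0$ gives
\begin{equation}\label{mixed}
(\nabla_X\Ric)(\nu)=-\frac{Q(X)}{r},
\end{equation}
and then \eqref{codazzi} gives
\begin{equation}\label{radial}
\Rm(\cdot,\nu,\cdot,\nu)=\frac{D+Q}{r^2}.
\end{equation}
Let $\Rm^\top$ denote the restriction of $\Rm$ to $\nu^\perp$. The Gauss equation reads
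\begin{equation}\label{gauss}
\Rm^\Sigma=\Rm^\top+h\wedge h.
\end{equation}
Its contraction is $\Ric^\Sigma=\Ric-\Rm(\cdot,\nu,\cdot,\nu)+(\tr\,h)h-h^2$. Since $Q=rh-r^2h^2$, we find
\begin{equation}\label{ricSigma}
\Ric^\Sigma=\Ric+\frac{(\mu-1)(\bar g-\Ric)-D}{r^2},\qquad S^\Sigma=S+\frac{\mu(\mu-1)}{r^2}.
\end{equation}
We denote by $W^\Sigma$ the Weyl part of the curvature tensor $\Rm^\Sigma$ on $\nu^\perp$. The condition $W^\Sigma=0$, which is automatic for $n=4$, means that
\begin{equation}\label{weyl}
R^\Sigma_{ijkl}=\frac{R^\Sigma_{ik}\bar g_{jl}+R^\Sigma_{jl}\bar g_{ik}-R^\Sigma_{il}\bar g_{jk}-R^\Sigma_{jk}\bar g_{il}}{d-2}-\frac{S^\Sigma\,(\bar g\wedge\bar g)_{ijkl}}{(d-1)(d-2)}.
\end{equation}

\subsection{Formal solitons}\label{sec-formal}
Let $x=(x_1,\dots,x_n)$, and let $u=(u_1,\dots,u_m)$ be a list of unknown functions of $x$. A \emph{differential polynomial} $\Phi$ is a polynomial with constant real coefficients in finitely many of the derivatives $\partial^\alpha u_a$. If $K\supset\R$ is a field and $u\in K[[x]]^m$ is a list of formal power series, substitution gives a series $\Phi[u]\in K[[x]]$.

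Our unknowns are $u=(g_{ij},g^{ij},f)$, where the two matrices are symmetric. The coordinate components of $\nabla^j\Rm$ and $\nabla^jf$, and all contractions of their products, are differential polynomials. Define $W^\Sigma$ through \eqref{gauss}, with $h=(\bar g-\Ric)/r$. Only even powers of $r$ occur in its denominators, so we can fix $q$ such that the components of $|\nabla f|^{2q}W^\Sigma$ are differential polynomials.

Let $K\supset\R$ be an ordered field. A \emph{formal soliton over $K$} is a list $u=(g_{ij},g^{ij},f)$ of series in $K[[x]]$ such that the leading principal minors of $(g_{ij}(0))$ are positive and
\begin{equation}\label{system}
g_{ij}g^{jk}=\delta_i^k,\qquad \Ric+\nabla^2f=g,\qquad \nabla S=0,\qquad |\nabla f|^{2q}W^\Sigma=0.
\end{equation}
The last equation is omitted when $n=4$. Note that the constancy of $S$ is part of the definition. We call $u$ \emph{regular} if $K=\R$ and $\nabla f(0)\neq0$.

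For a regular formal soliton, $r$ is an invertible element of $\R[[x]]$. The identities of Sections \ref{sec-basic} and \ref{sec-level} were obtained by differentiation and tensor algebra, so they hold as identities of power series. Equivalently, by Borel's lemma, one may regard $u$ as the Taylor series of a smooth pair $(g,f)$ which satisfies \eqref{system} to infinite order at $0$. In particular we are free to change coordinates.

Order the multi-indices as follows: $\alpha<\beta$ if $|\alpha|<|\beta|$, or if $|\alpha|=|\beta|$ and $\alpha_i>\beta_i$ at the first place where they differ. This order is compatible with addition, each multi-index has finitely many predecessors, and the first two monomials are $1$ and $x_1$. For $\phi\in K[[x]]$ write $\phi\succ0$ if $\phi\neq0$ and its first nonzero coefficient is positive. This makes $K[[x]]$ an ordered integral domain. In particular $\phi^2\succ0$ whenever $\phi\neq0$, and
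\begin{equation}\label{positive}
\phi\succ0\quad\text{if }\phi(0)>0,\text{ or if }\phi(0)=0\text{ and }\partial_1\phi(0)>0.
\end{equation}

\begin{lemma}\label{lem-transfer}
Let $K\supset\R$ be an ordered field, let $u\in K[[x]]^m$, and let $\Phi_1,\dots,\Phi_s$ be differential polynomials with $\Phi_j[u]\succ0$ for all $j$. Then there is $v\in\R[[x]]^m$ such that
\begin{itemize}
\item[(i)] $\Phi_j[v](0)>0$ for all $j$;
\item[(ii)] $E[v]=0$ for every differential polynomial $E$ with $E[u]=0$.
\end{itemize}
If $u$ is a formal soliton, then $v$ can be chosen to be a formal soliton over $\R$.
\end{lemma}

This lemma belongs to real differential algebra, and we claim no novelty for it. It combines Tarski's transfer principle with the structure theorem of Tressl \cite{Tr}; see also \cite{Si,LT}. A proof is given in the Appendix.

\section{Local rigidity of gradient shrinking Ricci solitons}

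Throughout this section $n\geq4$ and $\lambda=1$. Define
\begin{equation}\label{defG}
G=\tr(\Ric^3)-S+\frac{S\mu(\mu-1)}{2(d-1)},\qquad T=r^2|\nabla\Ric|^2-2|Q|^2.
\end{equation}
By Proposition \ref{prop-alg} in the Appendix, at the origin of a regular formal soliton we have
\begin{equation}\label{lower}
G\geq\gamma(S):=\frac{(d-2)S\mu}{2d^2}\Big(\sqrt{\frac S{d-1}}-\sqrt\mu\Big)^2.
\end{equation}
The number $\gamma(S)$ is positive unless $S\in\{0,d-1,d\}$. We begin with the derivative of $G$ along $\nabla f$.

\begin{proposition}\label{prop-id}
Every regular formal soliton satisfies
\begin{equation}\label{identity}
\frac13\langle\nabla G,\nabla f\rangle=\frac{d-2}4\,T+r^2G+(\mu-1)\Big(\frac{(d-2)S\mu}{2(d-1)}-G\Big).
\end{equation}
Moreover, there is a constant $C(n)$ such that, at the origin,
\begin{equation}\label{upper}
T\geq|D|^2\qquad\text{and}\qquad r^2G\leq C(n).
\end{equation}
\end{proposition}

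\begin{proof}
Since $h\,\Ric=Q/r$ is trace free,
\[
(h\wedge h)(\Ric,\Ric)=\big(\tr(h\,\Ric)\big)^2-\tr\big((h\,\Ric)^2\big)=-\frac{|Q|^2}{r^2}.
\]
Thus \eqref{bochner} and \eqref{gauss} give
\begin{equation}\label{step1}
\frac T{2r^2}=\Rm^\Sigma(\Ric,\Ric)-S.
\end{equation}
By \eqref{weyl} and \eqref{const},
\begin{equation}\label{step2}
\frac{d-2}2\,\Rm^\Sigma(\Ric,\Ric)=\langle\Ric^\Sigma,S\,\Ric-\Ric^2\rangle-\frac{S(S-1)}{2(d-1)}S^\Sigma.
\end{equation}
Write $\tau=\tr(\Ric^3)$. Using \eqref{const} and \eqref{traces}, we have
\begin{align*}
\langle\Ric,S\,\Ric-\Ric^2\rangle&=S^2-\tau,\\
\langle\bar g-\Ric,S\,\Ric-\Ric^2\rangle&=\tau-S,\\
\langle-D,S\,\Ric-\Ric^2\rangle&=\langle D,\Ric^2\rangle=\tfrac13\langle\nabla G,\nabla f\rangle.
\end{align*}
We insert \eqref{ricSigma} and these three equalities in \eqref{step2}. Then \eqref{step1} becomes
\begin{align}\label{step3}
\frac{d-2}4\,T={}&r^2\Big[S^2-\tau-\frac{S^2(S-1)}{2(d-1)}-\frac{(d-2)S}2\Big]\\
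&+\frac13\langle\nabla G,\nabla f\rangle+(\mu-1)\Big[\tau-S-\frac{S\mu(S-1)}{2(d-1)}\Big].\nonumber
\end{align}
Because $\mu=d-S$,
\[
1-S+\frac{S(S-1)}{2(d-1)}+\frac{d-2}2=\frac{\mu(\mu-1)}{2(d-1)},
\]
so the first bracket in \eqref{step3} equals $-G$. Because $(\mu-1)+(S-1)=d-2$, the second bracket equals $G-\frac{(d-2)S\mu}{2(d-1)}$. This proves \eqref{identity}.

Now evaluate at the origin, in an orthonormal frame containing $\nu$. By \eqref{mixed} and $Q(\nu)=0$, the components $\nabla_sR_{ij}$ in which $e_i$ or $e_j$ is $\nu$ contribute exactly $2|Q|^2/r^2$ to $|\nabla\Ric|^2$. Hence $T/r^2$ is the sum of the squares of the remaining components. These include all the nonzero components of $\nabla_\nu\Ric=D/r$, so $T\geq|D|^2$. Consequently
\[
\tfrac13\langle\nabla G,\nabla f\rangle=\langle D,\Ric^2\rangle\leq|\Ric|^2\sqrt T\leq d\sqrt T.
\]
The last term of \eqref{identity} is bounded in terms of $n$, since $|\Ric|^2=S\leq d$. The function $d\sqrt T-\frac{d-2}4T$ is bounded above on $T\geq0$. The bound for $r^2G$ follows.
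\end{proof}

Next we bound all derivatives of the curvature. Unlike interior elliptic estimates, these bounds do not require the solution to exist on a ball of any size. A similar induction is used for minimal hypersurfaces of constant scalar curvature; see for example \cite[Lemma 4.1]{Min}.

\begin{lemma}\label{lem-bounds}
Let $0<r_0\leq r_1$ and $j\geq0$. There is a constant $C=C(n,j,r_0,r_1)$ such that $|\nabla^j\Rm|(0)\leq C$ for every regular formal soliton with $r_0\leq r(0)\leq r_1$.
\end{lemma}

\begin{proof}
For $j\geq0$, let $\cT_j$ be the class of linear combinations, with coefficients independent of the soliton, of contractions of tensor products of
\[
r,\quad r^{-1},\quad \nu,\quad g,\quad \Ric,\quad \nabla\Ric,\quad\dots,\quad\nabla^j\Ric.
\]
For $j\geq1$, let $\cL_j\subset\cT_j$ consist of the expressions in which each term contains the factor $\nabla^j\Ric$ at most once. We say that a tensor belongs to one of these classes if it equals one fixed expression of the class on all regular formal solitons. Writing $*$ for a contracted product, we have, by \eqref{h},
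\begin{equation}\label{rules}
\cT_j\subset\cL_{j+1},\qquad \cT_j*\cL_{j+1}\subset\cL_{j+1},\qquad \nabla\cT_j\subset\cL_{j+1}.
\end{equation}

The starting point is that $\Rm\in\cL_1$. Indeed, $\Rm(\cdot,\cdot,\cdot,\nu)\in\cL_1$ by \eqref{codazzi}, and $\Rm^\top\in\cL_1$ by \eqref{gauss}, \eqref{ricSigma} and \eqref{weyl}. It follows from \eqref{lapRic} that $\Delta\Ric\in\cL_1$, and from \eqref{rules} that $\nabla^i\Rm\in\cL_{i+1}$. Commuting derivatives, we get
\begin{equation}\label{commute}
\Delta\nabla^j\Ric=\nabla^j\Delta\Ric+\sum_{i=0}^j\nabla^i\Rm*\nabla^{j-i}\Ric\in\cL_{j+1}.
\end{equation}

We claim that $|\nabla^j\Ric|^2\in\cL_j$ for all $j\geq1$, that is,
\begin{equation}\label{claim}
|\nabla^j\Ric|^2=\langle U_j,\nabla^j\Ric\rangle+V_j\qquad\text{with }U_j,V_j\in\cT_{j-1}.
\end{equation}
Since $|\Ric|^2$ is constant, $|\nabla\Ric|^2=-\langle\Ric,\Delta\Ric\rangle\in\cL_1$. This is the case $j=1$. If \eqref{claim} holds for some $j$, its Laplacian is
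\begin{align*}
2|\nabla^{j+1}\Ric|^2={}&\langle U_j-2\nabla^j\Ric,\Delta\nabla^j\Ric\rangle+2\langle\nabla U_j,\nabla^{j+1}\Ric\rangle\\
&+\langle\Delta U_j,\nabla^j\Ric\rangle+\Delta V_j.
\end{align*}
By \eqref{rules}, $\nabla U_j\in\cT_j$ and $\Delta U_j,\Delta V_j\in\cL_{j+1}$. Together with \eqref{commute}, this shows that every term on the right lies in $\cL_{j+1}$. The claim is proved.

At the origin, $|\Ric|^2\leq d$ and $r_0\leq r\leq r_1$. If $\Ric,\dots,\nabla^{j-1}\Ric$ are bounded there, then so are $U_j$ and $V_j$, and \eqref{claim} bounds $\nabla^j\Ric$. By induction all the derivatives of $\Ric$ are bounded at the origin, and hence so is $\nabla^j\Rm\in\cL_{j+1}$.
\end{proof}

The following lemma is the step which takes the place of completeness.

\begin{lemma}\label{lem-G}
On every regular formal soliton, the power series $G$ is zero.
\end{lemma}

\begin{proof}
We show first that $G(0)=0$. If this fails, then by \eqref{lower} some regular formal soliton has $G(0)=G_0>0$. Let $S_0$ be its scalar curvature and $r_0$ its value of $r(0)$. We have $0<S_0<d$, because $S_0=0$ and $S_0=d$ force $\Ric=0$ and $\Ric=\bar g$ respectively, and then $G=0$. Define $c>0$ by
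\[
c=G_0\quad\text{if }S_0=d-1,\qquad\qquad c=\tfrac12\gamma(S_0)\quad\text{if }S_0\neq d-1.
\]
Let $\mathcal Z$ be the set of regular formal solitons with
\[
S=S_0,\qquad r(0)\geq r_0,\qquad G(0)\geq c.
\]
This set is not empty. By \eqref{upper}, the supremum $r_*$ of $r(0)$ over $\mathcal Z$ is finite.

The supremum is attained. Take a sequence in $\mathcal Z$ along which $r(0)\to r_*$. Write each term in normal coordinates with $\partial_1=\nu$ at the origin, and subtract a constant so that $f(0)=0$. In normal coordinates, each Taylor coefficient of $g_{ij}$ and $g^{ij}$ is a universal polynomial in the components of the tensors $\nabla^j\Rm(0)$. The Taylor coefficients of $f$ are given by the symmetrized components of $\nabla^jf(0)$, and these are controlled by $r(0)$ and \eqref{soliton-1}. By Lemma \ref{lem-bounds}, every Taylor coefficient stays bounded along the sequence, so a diagonal subsequence converges coefficient by coefficient to some $u_*$. Each coefficient of an equation in \eqref{system} is a polynomial in finitely many coefficients of the unknowns, and $g_{ij}(0)=\delta_{ij}$ throughout. Therefore $u_*\in\mathcal Z$, and $u_*$ satisfies $r(0)=r_*$ and $\nu(0)=\partial_1$.

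We now check that, on $u_*$,
\begin{equation}\label{two}
|\nabla f|^2-r_*^2\succ0\qquad\text{and}\qquad G-c\succ0.
\end{equation}
The first series vanishes at the origin, where its derivative in $x_1$ is $2r_*>0$ by \eqref{h}. If $S_0\neq d-1$, then $G(0)\geq2c>c$ by \eqref{lower}. If $S_0=d-1$, then $\mu=1$ and $G(0)\geq c$, and Proposition \ref{prop-id} gives
\[
\partial_1G(0)\geq3r_*G(0)>0.
\]
In all cases \eqref{two} follows from \eqref{positive}.

The expressions $|\nabla f|^2-r_*^2$, $G-c$ and $S-S_0$ are differential polynomials, and the last one vanishes on $u_*$. By Lemma \ref{lem-transfer}, there is a formal soliton over $\R$ with $S=S_0$, $r(0)>r_*$ and $G(0)>c$. It belongs to $\mathcal Z$, which contradicts the definition of $r_*$. Thus $G(0)=0$ on every regular formal soliton.

Finally, suppose that the series $G$ is nonzero on some regular formal soliton. Then $G^2\succ0$ and $|\nabla f|^2\succ0$, and Lemma \ref{lem-transfer} produces a regular formal soliton with $G(0)\neq0$. We have just excluded this.
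\end{proof}

\begin{proposition}\label{prop-formal}
Let $u$ be a formal soliton over any ordered field $K\supset\R$. Then either $\nabla f=0$, or the following hold as identities of power series:
\begin{equation}\label{model}
\begin{gathered}
S(S-n+2)(S-n+1)=0,\qquad \Ric^2=\Ric,\\
\nabla\Ric=0,\qquad (S-1)\Rm=\Ric\wedge\Ric.
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ be regular to begin with. We verify \eqref{model} at the origin. By Lemma \ref{lem-G} and the equality case of Proposition \ref{prop-alg}, $\Ric(0)$ is an orthogonal projection of rank $S\in\{0,d-1,d\}$. In particular $Q(0)=0$ and $(\mu-1)S\mu=0$. Since $G$ vanishes as a series, \eqref{identity} gives $T=0$, and hence $\nabla\Ric(0)=0$.

By \eqref{codazzi}, $\Rm(\cdot,\cdot,\cdot,\nu)$ vanishes at the origin. So $\Rm(0)$ is a curvature tensor on $\nu^\perp$ whose contraction is $\Ric(0)$. The tensor $h(0)$ is either a multiple of $\bar g$ or of rank at most one, so $h\wedge h$ has no Weyl part on $\nu^\perp$. By \eqref{gauss}, neither has $\Rm(0)$. On the other hand, $(S-1)^{-1}\Ric\wedge\Ric$ is, on $\nu^\perp$, the curvature tensor of $\R^d$, $\Sp^{d-1}\times\R$ or $\Sp^d$. It too has contraction $\Ric$ and no Weyl part. The two tensors therefore agree at the origin.

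Now let $u$ be arbitrary, with $\partial_if\neq0$ for some $i$. Each component of \eqref{model} has the form $E=0$ with $E$ a differential polynomial. If $E[u]\neq0$, we apply Lemma \ref{lem-transfer} to $E^2$ and $(\partial_if)^2$ and obtain a regular formal soliton $v$ with $E[v](0)\neq0$. This contradicts the first part of the proof.
\end{proof}

We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorems \ref{thm-local} and \ref{thm-n}]
By \eqref{soliton-1} and \eqref{const},
\[
\Delta f=n-S=|\nabla^2f|^2.
\]
If $S=n$, then $\nabla^2f=0$ and $\Ric=g$. Otherwise $\Delta f$ vanishes nowhere, so the set $\{\nabla f\neq0\}$ is dense. At each point of this set, the Taylor series of $(g,g^{-1},f)$ is a regular formal soliton. By Proposition \ref{prop-formal} and continuity, \eqref{model} holds on all of $M$.

Thus $\Ric$ is a parallel orthogonal projection of rank $k=S\in\{0,n-2,n-1\}$. By the local de Rham theorem, $M$ is locally a Riemannian product of a manifold tangent to the image of $\Ric$ and a manifold tangent to its kernel. The last equation in \eqref{model} shows that the second factor is flat, and that the first has constant curvature $1/(k-1)$ when $k\neq0$. Since $\Ric(\nabla f)=0$, the function $f$ depends only on the flat factor, where its Hessian is the metric. After a translation of the Euclidean coordinates $y$, it equals $\frac12|y|^2$ plus a constant.
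\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-orb}]
Apply Theorem \ref{thm-local} in the uniformizing charts. Unless $\Ric=g$, all the charts are locally isometric to the same model $X$, which is determined by $S$. Since $X$ is a simply connected symmetric space, its local isometries extend to global ones. So $M$ is a complete $(\mathrm{Isom}(X),X)$-orbifold, and such an orbifold is the quotient $X/\Gamma$ by a discrete group of isometries \cite[Chapter 13]{Th}. The lift of $f$ to $X$ is $\frac12|y-y_0|^2$ plus a constant. The group $\Gamma$ preserves the minimum set of this function, which is compact. Hence $\Gamma$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-point}]
Let $n=4$, and consider the differential polynomials
\begin{align*}
\Psi_1={}&\sum_{j=0}^l|\nabla^j(\Ric-g)|^2,\\
\Psi_2={}&S^2(S-2)^2(S-3)^2+|\Ric^2-\Ric|^2\\
&+|(S-1)\Rm-\Ric\wedge\Ric|^2+\sum_{j=1}^l|\nabla^j\Rm|^2.
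\end{align*}
Alternatives (i) and (ii) say that $\Psi_1(p)=0$ and $\Psi_2(p)=0$ respectively. If a formal soliton has $\nabla f=0$, then $\Psi_1=0$. If it satisfies \eqref{model}, then $S\neq1$ and $\Rm$ is parallel, so $\Psi_2=0$. By Proposition \ref{prop-formal}, $\Psi_1\Psi_2$ vanishes on every formal soliton over every ordered field containing $\R$.

Suppose that no $N$ has the required property. Then for each $N$ there is a soliton with a point at which $\nabla^jS=0$ for $1\leq j\leq N$ and $\Psi_1\Psi_2\neq0$. Let $u_N$ be the Taylor series of $(g,g^{-1},f)$ at that point, in normal coordinates. Choose a nonprincipal ultrafilter on $\mathbb N$, and let $K$ be the corresponding ultrapower of $\R$. It is an ordered field containing $\R$, whose elements are classes of real sequences.

Let $u$ be the list of series over $K$ whose coefficients are the classes of the sequences of corresponding coefficients of the $u_N$. For every differential polynomial $\Phi$, each coefficient of $\Phi[u]$ is then the class of the corresponding coefficients of $\Phi[u_N]$. The first two equations of \eqref{system} hold for every $u_N$, and any fixed coefficient of $\nabla S[u_N]$ is zero for large $N$. Also $g_{ij}(0)=\delta_{ij}$. Hence $u$ is a formal soliton over $K$. But $(\Psi_1\Psi_2)[u](0)\neq0$, a contradiction.
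\end{proof}

\begin{remark}\label{rem-sharp}
The hypothesis on $W^\Sigma$ cannot be dropped from Theorem \ref{thm-n} when $n\geq5$. As is well known, a Ricci-flat cone without its vertex is a shrinking soliton with $f=\frac\lambda2\rho^2$, where $\rho$ is the radial coordinate. It has $S=0$, and for $n\geq5$ it need not be flat.

Theorem \ref{thm-local} also fails for solitons which are not gradient. Let $(a_i)=(\frac23,\frac23,-\frac13)$ and $(b_i)=(\frac12,-\frac12,0)$, and on $(0,\pi)\times\R^3$ put
\[
g=dz^2+\sum_{i=1}^3e^{2w_i(z)}dx_i^2,\qquad w_i=\frac{1-a_i}2\log\sin z+b_i\log\tan\frac z2.
\]
Since $\sum_iw_i=\log\sin z$, the Ricci tensor is diagonal with eigenvalues
\[
-\sum_i\big(w_i''+(w_i')^2\big)=\frac12\qquad\text{and}\qquad -w_i''-w_i'\cot z=\frac{1-a_i}2.
\]
Thus $\Ric+\frac12L_Xg=\frac12g$ for $X=\frac12\sum_ia_ix_i\partial_{x_i}$, and $S=\frac32$. The eigenvalues $\frac12,\frac16,\frac16,\frac23$ are not those of a rigid soliton.
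\end{remark}

\section{Appendix}

Here we prove the two algebraic statements used above. The first is a consequence of Okumura's inequality \cite{Ok}. The nonnegativity of $G$ is a form of the inequalities for the reaction term of the Ricci flow found by Hamilton \cite{Ha} in dimension three and by Ni and Wallach \cite{NW} in the conformally flat case.

\begin{proposition}\label{prop-alg}
Let $d\geq3$, and let $p_1,\dots,p_d$ be real numbers with $\sum p_i=\sum p_i^2=S$. Put $\mu=d-S$ and
\[
G=\sum p_i^3-S+\frac{S\mu(\mu-1)}{2(d-1)}.
\]
Then $G\geq\gamma(S)$, where $\gamma$ is defined in \eqref{lower}. If $G=0$, then every $p_i$ is $0$ or $1$, and $S\in\{0,d-1,d\}$.
\end{proposition}

\begin{proof}
Let $b_i=p_i-S/d$. Then $\sum b_i=0$ and $\sigma^2:=\sum b_i^2=S\mu/d$. Put $t=\sigma/\sqrt{d(d-1)}$. The Cauchy--Schwarz inequality gives $b_i\geq-(d-1)t$, so
\begin{equation}\label{okumura}
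0\leq\sum(b_i-t)^2\big(b_i+(d-1)t\big)=\sum b_i^3+(d-2)t\sigma^2.
\end{equation}
Expanding the cubes and using $d=S+\mu$, we find $\sum p_i^3-S=\sigma^2(S-\mu)/d+\sum b_i^3$. Therefore
\begin{align*}
G&\geq\sigma^2\Big[\frac{S-\mu}d+\frac{d(\mu-1)}{2(d-1)}-(d-2)t\Big]\\
&=\frac{(d-2)\sigma^2}{2d}\Big[\frac S{d-1}+\mu-2\sqrt{\frac{S\mu}{d-1}}\Big]=\gamma(S).
\end{align*}
Suppose that $G=0$. If $\sigma=0$, then the $p_i$ are all $0$ or all $1$. Otherwise $S=(d-1)\mu$, which means that $S=d-1$ and $t=1/d$, and equality holds in \eqref{okumura}. Then each $b_i$ is $1/d$ or $-(d-1)/d$, that is, each $p_i$ is $1$ or $0$.
\end{proof}

For Lemma \ref{lem-transfer} we use two classical facts. By \emph{Tarski's transfer principle} \cite[Section 4.1]{BCR}, a finite system of polynomial equations and inequalities with real coefficients has a real solution as soon as it has a solution in some ordered field containing $\R$. By \emph{Dickson's lemma}, every subset $I\subset\mathbb N^n$ has a finite subset $I_0$ with $I\subset I_0+\mathbb N^n$.

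\begin{proof}[Proof of Lemma \ref{lem-transfer}]
Order the pairs $(\alpha,a)$ first by $\alpha$, as in Section \ref{sec-formal}, and then by $a$. Adding a fixed multi-index to $\alpha$ preserves this order. List the series $\partial^\alpha u_a$ in this order as $y_1,y_2,\dots$, and put
\[
B_t=\R[y_1,\dots,y_t],\qquad B=\bigcup_tB_t\subset K[[x]].
\]
All these rings lie in the fraction field $F$ of $K[[x]]$, which is an ordered field. Call the pair in position $t$ \emph{dependent} if $y_t$ is algebraic over the fraction field of $B_{t-1}$. By Dickson's lemma there is a finite set $I_0$ of dependent pairs such that every dependent pair is $(\alpha+\beta,a)$ for some $(\alpha,a)\in I_0$ and some multi-index $\beta$.

Let $(\alpha,a)\in I_0$ have position $t$. Clearing denominators in the minimal polynomial of $y_t$, we get a real polynomial $P$ with
\[
P(y_1,\dots,y_t)=0,\qquad \eta_{\alpha,a}:=\frac{\partial P}{\partial y_t}(y_1,\dots,y_t)\neq0.
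\]
Apply $\partial^\beta$, $\beta\neq0$, to the first relation. By induction on $|\beta|$, the product $\eta_{\alpha,a}\,\partial^{\alpha+\beta}u_a$ is a real polynomial in the derivatives which precede $(\alpha+\beta,a)$.

Let $\eta\neq0$ be the product of the $\eta_{\alpha,a}$ over $I_0$. Choose $t_0$ larger than the positions of all pairs in $I_0$, and so large that $B_{t_0}$ contains every $\Phi_j[u]$. Then $\eta\in B_{t_0}$, and we have shown that for every $t>t_0$,
\begin{equation}\label{dichotomy}
y_t\text{ is transcendental over }B_{t-1}[1/\eta]\quad\text{or}\quad y_t\in B_{t-1}[1/\eta].
\end{equation}

The ideal of real polynomial relations among $y_1,\dots,y_{t_0}$ is finitely generated. Its generators, together with the conditions $\eta^2>0$ and $\Phi_j[u]>0$ written as polynomial inequalities in $y_1,\dots,y_{t_0}$, form a finite system which has a solution in $F$. By Tarski's principle it has a real solution. In other words, there is a homomorphism of $\R$-algebras $\chi:B_{t_0}[1/\eta]\to\R$ with $\chi(\Phi_j[u])>0$ for all $j$. By \eqref{dichotomy}, $\chi$ extends step by step to $B[1/\eta]$: we send each new transcendental $y_t$ to $0$.

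Define
\[
v_a=\sum_\alpha\chi(\partial^\alpha u_a)\frac{x^\alpha}{\alpha!}\in\R[[x]].
\]
Then $\partial^\alpha v_a(0)=\chi(\partial^\alpha u_a)$, and so $\Phi[v](0)=\chi(\Phi[u])$ for every differential polynomial $\Phi$. This gives (i). If $E[u]=0$, we apply the same formula to the total derivatives of $E$ and get
\[
\partial^\beta(E[v])(0)=\chi\big(\partial^\beta(E[u])\big)=0\qquad\text{for all }\beta.
\]
This gives (ii). For the last assertion, add the leading principal minors of $(g_{ij})$ to the list $\Phi_1,\dots,\Phi_s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} R. H. Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{CZ} X. Cheng and D. Zhou, \emph{Rigidity of four-dimensional gradient shrinking Ricci solitons}, J. Reine Angew. Math. \textbf{802} (2023); arXiv:2105.10744.

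\bibitem{FR} M. Fern\'andez-L\'opez and E. Garc\'ia-R\'io, \emph{On gradient Ricci solitons with constant scalar curvature}, Proc. Amer. Math. Soc. \textbf{144} (2016), 369--378.

\bibitem{Ha} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{Ho} M. A. R. M. Hor\'acio, \emph{Rigidity of shrinking Ricci solitons with low-dimensional focal sets}, arXiv:2611.02740.

\bibitem{HLOWZ} M. Hor\'acio, W. Li, J. Ou, G. Wu and D. Zhou, \emph{Rigidity of K\"ahler-Ricci solitons with constant scalar curvature}, arXiv:2610.11935.

\bibitem{Kim} J. Kim, \emph{On a classification of 4-d gradient Ricci solitons with harmonic Weyl curvature}, J. Geom. Anal. \textbf{27} (2017), 986--1012.

\bibitem{LT} O. Le\'on S\'anchez and M. Tressl, \emph{Differentially large fields}, Algebra Number Theory \textbf{18} (2024), no. 2.

\bibitem{LLOQWZ} F. Li, W. Li, J. Ou, Y. Qu, G. Wu and D. Zhou, \emph{Rigidity of constant-scalar-curvature Ricci shrinkers with totally geodesic focal set}, arXiv:2610.37151.

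\bibitem{LOQW} F. Li, J. Ou, Y. Qu and G. Wu, \emph{Rigidity of five-dimensional shrinking gradient Ricci solitons with constant scalar curvature I, II}, arXiv:2411.10712 and arXiv:2506.00887.

\bibitem{NW} L. Ni and N. Wallach, \emph{On a classification of gradient shrinking solitons}, Math. Res. Lett. \textbf{15} (2008), 941--955.

\bibitem{Ok} M. Okumura, \emph{Hypersurfaces and a pinching problem on the second fundamental tensor}, Amer. J. Math. \textbf{96} (1974), 207--213.

\bibitem{OQW} J. Ou, Y. Qu and G. Wu, \emph{Some rigidity results on shrinking gradient Ricci soliton}.

\bibitem{PW1} P. Petersen and W. Wylie, \emph{Rigidity of gradient Ricci solitons}, Pacific J. Math. \textbf{241} (2009), 329--345.

\bibitem{PW2} P. Petersen and W. Wylie, \emph{On the classification of gradient Ricci solitons}, Geom. Topol. \textbf{14} (2010), 2277--2300.

\bibitem{QT} C. Qian and Y. Tao, \emph{On the Bryant conjecture for minimal hypersurfaces in $S^4$}, arXiv:2610.00886.

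\bibitem{Si} M. F. Singer, \emph{The model theory of ordered differential fields}, J. Symbolic Logic \textbf{43} (1978), 82--91.

\bibitem{Th} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes.

\bibitem{Tr} M. Tressl, \emph{A structure theorem for differential algebras}, Banach Center Publ. \textbf{58} (2002), 201--206.

\bibitem{WW1} C. Wang and G. Wu, \emph{A note on four dimensional shrinking gradient Ricci solitons with constant scalar curvature}, arXiv:2604.26163.

\bibitem{WW2} C. Wang and G. Wu, \emph{A note on rigidity of shrinking gradient Ricci solitons with constant scalar curvature}, arXiv:2604.23939.

\bibitem{Min} \emph{Complete minimal hypersurfaces with constant scalar curvature in $H^4(-1)$}, preprint, arXiv:2612.30282.

\end{thebibliography}

\end{document}
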